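\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[table]{xcolor}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{pifont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HN}[1]{\textsf{H#1PN}}
\newcommand{\UN}[2]{\textsf{#1-H#2PN}}
\newcommand{\term}{\textnormal{\textsc{Term}}}
\newcommand{\cover}{\textnormal{\textsc{Cover}}}
\newcommand{\reach}{\textnormal{\textsc{Reach}}}
\newcommand{\dlf}{\textnormal{\textsc{DLFree}}}
\newcommand{\Spec}{\mathit{Sp}}
\newcommand{\yes}{\ding{51}}
\newcommand{\no}{\ding{55}}
\newcommand{\old}{\cellcolor{lightgray}}

\title{On Simulating Counter Machines with Hierarchical Special Arcs}
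\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akshay, Chakraborty, Das, Jagannath and Sandeep classified termination, coverability, reachability and deadlock-freeness for Petri nets whose inhibitor, reset and transfer arcs may be required to follow an order on the places. In two cases they showed that termination is as hard as the positivity problem for linear recurrences, and left its decidability open. We give a short proof of their whole classification. In the two open cases, a gadget of three transitions shows that termination is undecidable, and positivity-hardness follows. Both conclusions hold even for nets with just one inhibitor arc and one transfer arc, attached to the same transition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Petri nets are a standard model of concurrent systems, and many questions about them are decidable. Their transitions, however, cannot act on a place as a whole. Three kinds of \emph{special} arcs supply this ability: an inhibitor arc checks that a place is empty, a reset arc empties it, and a transfer arc moves its contents elsewhere. One would like to know which mixtures of these arcs keep termination, coverability, reachability and deadlock-freeness decidable.

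Unrestricted inhibitor arcs give the power of counter machines~\cite{minsky}. With resets and transfers alone, reachability is undecidable~\cite{AK76,DFS98}, while termination and coverability remain decidable~\cite{DFS98,FSc01}. Reinhardt~\cite{reinhardt} proved that reachability is decidable for \emph{hierarchical} inhibitor arcs, where the places are ordered and a transition that tests a place also tests all lower ones. Other proofs and further results for this model appear in~\cite{bonnet,GCL25}, and termination with one zero test was decided in~\cite{FSa10}.

Akshay, Chakraborty, Das, Jagannath and Sandeep~\cite{ACDJS} extended the hierarchy to all three kinds of arcs. They determined the status of the four problems for every mixture, apart from termination when hierarchical inhibitor arcs are combined with transfer arcs, inside or outside the hierarchy. For these two classes they gave a reduction from the positivity problem (see~\cite{OW14}). Their net repeatedly multiplies a vector by a matrix with signed entries, and at the same time computes how many firings the next multiplication will take, so that its completion can be detected. We know of no later proof of their classification.

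Our starting point is that this arithmetic is unnecessary. The lowest place can be tested on its own, and two transfer arcs can swap the two lowest places without violating the hierarchy. So the second place can be tested too: \emph{swap, test the lowest place, and swap back}. This simulates any two-counter machine. Termination is therefore undecidable in both classes, and positivity is just one of the problems that reduce to it. The same gadget gives all the other negative results for hierarchical transfer arcs. We also give short proofs of the remaining parts of the classification, using no lemma of~\cite{ACDJS}.

The ingredients have earlier sources. The closest is the work of Finkel and Sutre~\cite{FSu00} on two-counter automata with tests, resets and transfers. By simulations between subclasses, they show that a test on one counter, resets, and a transfer \emph{out of} the tested counter form a maximal class with effectively semilinear predecessor sets. Thus the power of a transfer \emph{into} a tested counter was already known; our observation is that the hierarchy does not take it away. A pair of opposite transfer arcs also occurs in~\cite{ACDJS}, where it moves tokens between two copies of one place. Our arguments in Sections~\ref{sec:with} and~\ref{sec:without} are streamlined forms of arguments in~\cite{ACDJS}, as we indicate there.

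Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:results} states the classification, and Sections~\ref{sec:with}--\ref{sec:transfer} prove it. The proof of undecidability and positivity-hardness, in Section~\ref{sec:swap}, is independent of Sections~\ref{sec:with} and~\ref{sec:without}.

\section{Preliminaries}
\label{sec:prelim}

\begin{definition}
A \emph{net} $N=(P,T,F,M_0)$ has finite sets $P$ of places and $T$ of transitions, and an initial marking $M_0\in\N^P$. For $p\in P$ and $t\in T$ it specifies $F(t,p)\in\N$ and $F(p,t)\in\N\cup\{I,R\}\cup\{S_{p'}\mid p'\in P\}$. The values $I$, $R$ and $S_{p'}$ denote an inhibitor arc, a reset arc and a transfer arc to $p'$.
\end{definition}

Let $\Spec(t)=\{p\mid F(p,t)\notin\N\}$, and say that $t$ \emph{tests} $p$ if $F(p,t)=I$. The transition $t$ is enabled at $M\in\N^P$ if the places it tests are empty and $M(p)\ge F(p,t)$ for all $p\notin\Spec(t)$. Firing it gives
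\[
M'(p)=F(t,p)+\sum_{r\,:\,F(r,t)=S_p}M(r)+
\begin{cases}
M(p)-F(p,t)&\text{if }p\notin\Spec(t),\\
0&\text{if }p\in\Spec(t).
\end{cases}
\]
So all arcs of a transition act at once, as in the constructions of~\cite{ACDJS}. Markings are compared componentwise, and a marking is \emph{dead} if it enables no transition.

\begin{definition}
For a net $N$ and, where needed, a target marking $M$, we ask whether, starting from $M_0$,
\begin{itemize}
\item \term: some run is infinite;
\item \cover: some run ends in a marking $M'\ge M$;
\item \reach: some run ends in $M$;
\item \dlf: some run ends in a dead marking.
\end{itemize}
\end{definition}

We write markings as sums of places, and transitions as rules with their special arcs in brackets. For example, $q+2p\to q'\ [x=0,\ y\Rightarrow x]$ consumes one token from $q$ and two from $p$, produces one in $q'$, tests $x$, and transfers $y$ to $x$.

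A \emph{two-counter machine} $C$ has counters $x,y$, initially zero, and finitely many states, including an initial state $q_0$ and a halting state $h$. Each state $q\ne h$ carries one instruction on a counter $c\in\{x,y\}$. It is either ``increment $c$ and go to $q'$'', or ``if $c=0$ go to $q'$, else decrement $c$ and go to $q''$''. We assume that $C$ clears both counters before it halts.

\begin{fact}[Minsky {\cite[Chapters 11 and 14]{minsky}}]
\label{fact:minsky}
A Turing machine with a binary tape alphabet can be translated into a two-counter machine that halts iff the Turing machine halts on the blank tape. Hence halting of two-counter machines is undecidable. The translation replaces each instruction by a block of bounded size, and so takes polynomial time.
\end{fact}

We view $C$ as a net $N_C$ whose places are $x$, $y$ and the states, with initial marking $q_0$. An increment is the transition $q\to q'+c$. A conditional is the pair of transitions $q\to q'\ [c=0]$ and $q+c\to q''$. The runs of $N_C$ are the prefixes of the computation of $C$, so
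\begin{equation}
\label{eq:sim}
C\text{ halts}\iff h\text{ is reachable}\iff h\text{ is coverable}\iff\text{no run is infinite}.
\end{equation}

All our negative results for \dlf{} come from the following standard reduction; compare~\cite{CEP95} and the appendix of~\cite{ACDJS}.

\begin{lemma}
\label{lem:dead}
\reach{} reduces to \dlf{} by a construction that adds only ordinary arcs.
\end{lemma}
\begin{proof}
Let $M$ be the target. Add a place $g$ with one token, which every old transition consumes and puts back. Add $p\to p$ for every place $p$, including $g$, and add $g+M\to 0$. The only dead marking is now $0$. Only the last transition empties $g$, and after it the marking cannot change. So $0$ is reachable iff $M$ was reachable in the old net.
\end{proof}

\section{Classes of nets and main results}
\label{sec:results}

\begin{definition}[\cite{ACDJS}]
A net with a total order $\sqsubseteq$ on its places is \emph{hierarchical} if every set $\Spec(t)$ is downward closed. Let $\mathcal K$ and $\mathcal M$ be sets of kinds of special arcs, among \textsf{I}, \textsf{R} and \textsf{T}.
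\begin{itemize}
\item \HN{$\mathcal K$} consists of the hierarchical nets whose special arcs have kinds in $\mathcal K$.
\item \UN{$\mathcal M$}{$\mathcal K$} consists of the nets obtained from these by adding special arcs of kinds in $\mathcal M$, without regard to the order.
\item \HN{IRcT} consists of the nets in \HN{IRT} whose transfers are \emph{constrained}: if $F(p,t)=S_{p'}$, then $p'\notin\Spec(t)$.
\end{itemize}
\end{definition}

Whenever we add places to an ordered net, we put them at the top of the order. In particular, Lemma~\ref{lem:dead} preserves each of these classes.

\begin{definition}[Positivity problem]
The input is $A\in\Z^{n\times n}$ and $v_0\in\Z^n$, in binary. The question is whether all the vectors $A^kv_0$, for $k\in\N$, are nonnegative.
\end{definition}

\subsection{The classification and its proof}

\begin{theorem}
\label{thm:main}
The following statements hold.
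\begin{enumerate}
\item[(a)] All four problems are decidable for \HN{IRcT}, and hence for \HN{I} and \HN{IR}.
\item[(b)] For \UN{R}{I} and \UN{R}{IR}, \term{} is decidable and the other three problems are undecidable.
\item[(c)] For \HN{T}, \reach{} and \dlf{} are undecidable.
\item[(d)] For \HN{IT} and \UN{T}{I}, all four problems are undecidable, and positivity reduces to \term{} in polynomial time. This holds even if the only special arcs are one inhibitor arc and one transfer arc on the same transition.
\end{enumerate}
\end{theorem}

Table~\ref{tab:summary} shows where each entry is proved, and Appendix~\ref{app:rest} deduces the status of every other mixture.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
&\term&\cover&\reach&\dlf\\
\hline
\HN{IR}, \HN{IRcT}&\yes\ [Thm~\ref{thm:dec}]&\yes\ [Thm~\ref{thm:dec}]&\yes\ [Thm~\ref{thm:dec}]&\yes\ [Thm~\ref{thm:dec}]\\
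\UN{R}{I}, \UN{R}{IR}&\yes\ [Thm~\ref{thm:term}]&\no\ [Thm~\ref{thm:reset}]&\no\ [Thm~\ref{thm:reset}]&\no\ [Thm~\ref{thm:reset}]\\
\HN{T}&\old\yes\ \cite{FSc01}&\old\yes\ \cite{FSc01}&\no\ [Cor.~\ref{cor:ht}]&\no\ [Cor.~\ref{cor:ht}]\\
\HN{IT}, \UN{T}{I}&\no$^{*}$ [Thm~\ref{thm:swap}]&\no\ [Thm~\ref{thm:swap}]&\no\ [Thm~\ref{thm:swap}]&\no\ [Thm~\ref{thm:swap}]\\
\hline
\end{tabular}
\caption{Decidable (ticks) and undecidable (crosses) problems. The shaded entries are classical and hold for all nets without inhibitor arcs. For the starred entry, \cite{ACDJS} proves positivity-hardness.}
\label{tab:summary}
\end{table}

Besides Fact~\ref{fact:minsky} and the lemmas of Dickson and K\"onig, the proof of Theorem~\ref{thm:main} uses one earlier result. It is needed only for part~(a), where \cite{ACDJS} relies on it as well.

\begin{fact}[Reinhardt~\cite{reinhardt}]
\label{fact:reinhardt}
\reach{} is decidable for \HN{I}.
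\end{fact}

The proof is shorter than that of~\cite{ACDJS} for three main reasons.
\begin{itemize}
\item \emph{One gadget handles transfer arcs} (Section~\ref{sec:transfer}). It replaces both the matrix multiplication net with its invariants, and the separate reduction for \HN{T} that duplicates transitions.
\item \emph{Reachability, coverability and deadlock-freeness become the same kind of query} (Section~\ref{sec:with}). No net is needed to evaluate a formula describing deadlocks.
\item \emph{One pumping argument gives all decidable cases of termination in Theorem~\ref{thm:main}} (Section~\ref{sec:without}). It applies to \UN{R}{IR} directly, without first eliminating resets.
\end{itemize}

\section{Reset Arcs inside the Hierarchy}
\label{sec:with}

We treat resets together with constrained transfers. As in~\cite{ACDJS}, we move tokens one at a time and use inhibitor arcs to check that none is left. Doing this for all transitions at once avoids an induction on the net.

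\subsection{From \HN{IRcT} to \HN{I}}

\begin{lemma}
\label{lem:elim}
From $N$ in \HN{IRcT} one can construct $N'$ in \HN{I}, with a new place $\ell$, such that
\begin{itemize}
\item the reachable markings of $N'$ that mark $\ell$ are exactly the $\ell+M$ with $M$ reachable in $N$;
\item $N'$ has an infinite run iff $N$ has one.
\end{itemize}
\end{lemma}
\begin{proof}
Add places $\ell$ and $\ell_t$ for $t\in T$, and start from $\ell+M_0$. Replace each $t$ by
\begin{align*}
\text{open:}\quad&\ell+\textstyle\sum_{p\notin\Spec(t)}F(p,t)\,p\to\ell_t,\\
\text{move:}\quad&\ell_t+p\to\ell_t\ \text{ if }F(p,t)=R,\qquad
\ell_t+p\to\ell_t+p'\ \text{ if }F(p,t)=S_{p'},\\
\text{close:}\quad&\ell_t\to\ell+\textstyle\sum_pF(t,p)\,p\quad[\,p=0\text{ for all }p\in\Spec(t)\,].
\end{align*}
The net is hierarchical because $\Spec(t)$ is downward closed. Once $t$ is opened from $\ell+M$, only its own moves and its closing transition can fire. Since transfers are constrained, each move takes a token from $\Spec(t)$ and puts none there, so only finitely many moves are possible. No move touches a place tested by $t$. Hence $t$ can be closed exactly when those places were empty in $M$ and all its resets and transfers are complete. It follows that $t$ can be opened and then closed iff it is enabled at $M$, and the result is $\ell+M'$ with $M\xrightarrow{t}M'$. Both claims follow.
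\end{proof}

\subsection{Deciding the four problems in \HN{IRcT}}

\begin{theorem}
\label{thm:dec}
All four problems are decidable for \HN{IRcT}.
\end{theorem}
\begin{proof}
For $v\in\N^P$ and $U\subseteq P$, let
\[
B(v,U)=\{M\ge v\mid M(p)=v(p)\text{ for all }p\notin U\}.
\]
Add to $N'$ a place $e$, the transition $\ell\to e$, and $e+p\to e$ for each $p\in U$. Then $e+v$ is reachable iff $N$ reaches a marking in $B(v,U)$. This is decidable by Fact~\ref{fact:reinhardt}.

Taking $U=\emptyset$ decides \reach, and taking $U=P$ decides \cover. For \dlf, let $K\ge1$ bound the weights of the ordinary arcs. Truncating the entries of a marking at $K$ does not change the transitions it enables. So the dead markings form the union of the sets $B(v,\{p\mid v(p)=K\})$ over the finitely many dead $v\in\{0,\dots,K\}^P$. Finally, \term{} is decided by applying Theorem~\ref{thm:term} below to $N'$.
\end{proof}

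\section{Reset Arcs outside the Hierarchy}
\label{sec:without}

\subsection{Termination in \UN{R}{IR}}

Call a nonempty finite run $M\xrightarrow{\sigma}M'$ a \emph{pump} if $M\le M'$ and the two markings agree on every place tested in $\sigma$. This is a variant of the subsumption condition of~\cite{ACDJS}, from which we also take the choice of a highest recurring test. We compare markings just after that test rather than just before it, which takes care of resets in the hierarchy.

\begin{lemma}
\label{lem:pump}
A net in \UN{R}{IR} has an infinite run iff some finite run from $M_0$ ends with a pump.
\end{lemma}
\begin{proof}
Let $M\xrightarrow{\sigma}M'$ be a pump. Without transfers, the new content of a place is a nondecreasing function of its own old content. So if we replay $\sigma$ from $M'$, then at each step the marking is at least the corresponding one in the pump, and equals it on the places tested in $\sigma$. Every step of the replay is therefore enabled, and the replay is again a pump. Thus $\sigma$ can be repeated forever.

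Conversely, take an infinite run, and a suffix of it that uses only transitions fired infinitely often. Let $p$ be the highest place tested in the suffix, and let $t$ be a transition of the suffix that tests it. If no place is tested, let $t$ be any transition of the suffix. By the hierarchy, every place $r$ tested in the suffix lies in $\Spec(t)$, so it holds exactly $F(t,r)$ tokens just after $t$ fires. By Dickson's lemma, among the markings just after the firings of $t$ in the suffix there are an earlier $M$ and a later $M'$ with $M\le M'$. The run between them is a pump.
\end{proof}

\begin{theorem}
\label{thm:term}
\term{} is decidable for \UN{R}{IR}, and hence for \UN{R}{I} and \HN{I}.
\end{theorem}
\begin{proof}
For $n=1,2,\dots$, list the runs of length $n$ from $M_0$. Answer no if there are none, and yes if one ends with a pump. By Lemma~\ref{lem:pump} and K\"onig's lemma, this procedure stops with the right answer.
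\end{proof}

\subsection{The other three problems in \UN{R}{I}}

We use the familiar device of replacing a test by a reset and checking at the end that no token was lost. The place $s$ that records the sum of the counters comes from~\cite{ACDJS}. Since our machines halt with zero counters, the final check is just that $s$ is empty.

\begin{theorem}
\label{thm:reset}
\reach{} and \dlf{} are undecidable for nets whose special arcs are two reset arcs, or one reset arc and one inhibitor arc. \cover{} is undecidable with two reset arcs and one inhibitor arc. The same holds with transfer arcs in place of the reset arcs.
\end{theorem}
\begin{proof}
We first make all tests of a counter $c$ in $N_C$ share one transition $u_c\to v\ [c=0]$. To do so, replace each $q\to q'\ [c=0]$ by $q\to\bar q+u_c$ and $\bar q+v\to q'$. Here $u_x,u_y,v$ and the $\bar q$ are new places. Add also a place $s$ that gains a token with each increment and loses one with each decrement. The resulting net $N_1$ has two inhibitor arcs and still satisfies~\eqref{eq:sim}.

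Now turn one or both inhibitor arcs into resets, or into transfers to a new, initially empty place. Every run of $N_1$ remains a run. At the end of any run of the new net, $M(s)-M(x)-M(y)$ is the total number of tokens that the changed arcs have removed. If $M(s)=0$, this number must be zero, so the run is also a run of $N_1$. Hence $h$ is reachable iff $C$ halts. This settles \reach, and Lemma~\ref{lem:dead} settles \dlf.

For \cover, change both arcs, and add a place $f$ and the transition $h\to f\ [s=0]$. By the same argument, $f$ is coverable iff $C$ halts.
\end{proof}

The nets with resets in this theorem test at most one place. Making that place the lowest puts them in \UN{R}{I}, which completes the proof of Theorem~\ref{thm:main}(b).

\section{Transfer Arcs inside and outside the Hierarchy}
\label{sec:transfer}

\subsection{Undecidability in \HN{IT} and \UN{T}{I}}
\label{sec:swap}

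\begin{theorem}
\label{thm:swap}
All four problems are undecidable for nets that lie in both \HN{IT} and \UN{T}{I}.
\end{theorem}
\begin{proof}
Order the places of $N_C$ with $x$ lowest and $y$ next. Replace each transition $q\to q'\ [y=0]$ by the following three, where $q^1$ and $q^2$ are new places:
\[
q\to q^1\ [x\Rightarrow y,\ y\Rightarrow x],\qquad
q^1\to q^2\ [x=0],\qquad
q^2\to q'\ [x\Rightarrow y,\ y\Rightarrow x].
\]
Every set $\Spec(t)$ is now $\emptyset$, $\{x\}$ or $\{x,y\}$, so the net is in \HN{IT}. Only the lowest place is tested, so it is also in \UN{T}{I}.

If the gadget is entered with $y$ empty, its three transitions fire in turn and lead to $q'$ with both counters restored. If it is entered with $y$ nonempty, the run ends in a dead marking at $q^1$. Such a dead end neither marks $h$ nor lies on an infinite run. So the new net satisfies~\eqref{eq:sim}, and the theorem follows from Fact~\ref{fact:minsky} and Lemma~\ref{lem:dead}.
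\end{proof}

\begin{corollary}
\label{cor:pos}
Positivity reduces in polynomial time to \term{} for \HN{IT} and for \UN{T}{I}.
\end{corollary}
\begin{proof}
Given $(A,v_0)$, take a Turing machine that writes this input on its tape and then runs a fixed program: compute $v_0,Av_0,A^2v_0,\dots$, and halt at the first negative entry. Its number of states is linear in the size of the input. Fact~\ref{fact:minsky} and the construction above turn it, in polynomial time, into a net that has an infinite run iff no negative entry ever appears.
\end{proof}

\subsection{Removing the inhibitor arcs: \HN{T}}

\begin{corollary}
\label{cor:ht}
\reach{} and \dlf{} are undecidable for \HN{T}.
\end{corollary}
\begin{proof}
In the net of Theorem~\ref{thm:swap}, replace every $[x=0]$ by $[x\Rightarrow w]$, where $w$ is a new, initially empty place. The sets $\Spec(t)$ do not change, so the net is in \HN{T}. No transition takes tokens from $w$, so the runs that end with $w$ empty are exactly the finite runs of the old net. Thus the marking $h$ is reachable iff $C$ halts. For \dlf, apply Lemma~\ref{lem:dead}.
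\end{proof}

\subsection{One inhibitor arc and one transfer arc}

The table and positivity-hardness are now proved, and only the last sentence of Theorem~\ref{thm:main}(d) remains. The positivity net of~\cite{ACDJS} has all its special arcs on one transition: an inhibitor arc and $n+1$ transfer arcs, one of which refills the tested place. We show that the inhibitor arc and this one transfer arc suffice, so not even a swap is needed. We use Minsky's prime encoding of counters~\cite{minsky}, written with affine rules in the manner of Conway~\cite{conway}.

\begin{theorem}
\label{thm:one}
Theorem~\ref{thm:swap} and Corollary~\ref{cor:pos} hold for nets whose only special arcs are one inhibitor arc and one transfer arc on the same transition.
\end{theorem}
\begin{proof}
Encode state $q$ with counter values $i,j$ as $(q,2^i3^j)$. Let $\pi=2$ for an instruction on $x$, and $\pi=3$ for one on $y$. On encoded configurations, the steps of $C$ are exactly the instances, for $m\in\N$, of the rules
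\begin{align*}
\text{increment:}\quad&(q,m)\mapsto(q',\pi m),\\
\text{decrement:}\quad&(q,\pi m)\mapsto(q'',m),\\
\text{zero test:}\quad&(q,\pi m+r)\mapsto(q',\pi m+r)\qquad(0<r<\pi).
\end{align*}
Each rule $\rho$ has the form $(q,am+b)\mapsto(q',a'm+b')$ with $a\ge1$. Take a place for each state and each rule, and four more places $X,Y,u,v$. The initial marking is $q_0+X$. The only transition with special arcs is
\[
\tau:\quad u\to v\ [X=0,\ Y\Rightarrow X],
\]
so the net lies in both classes if $X$ is lowest and $Y$ is next. Each rule $\rho$ contributes an entry, a loop and an exit transition:
\[
q+bX\to\rho+u+b'Y,\qquad
\rho+u+aX\to\rho+u+a'Y,\qquad
\rho+v\to q'.
\]
At $q+nX$ only entries can fire. After the entry of $\rho$ and $m$ firings of its loop, the marking is
\[
\rho+u+(n-am-b)X+(a'm+b')Y.
\]
Here only that loop and $\tau$ can fire, and $m\le n$ because $a\ge1$. The transition $\tau$ is enabled iff $n=am+b$. It can only be followed by the exit of $\rho$, which gives $q'+(a'm+b')X$. So the net can perform every step of $C$, and every other attempt dies after finitely many firings without marking a state. Hence~\eqref{eq:sim} holds with target $h+X$. The net is built from $C$ in polynomial time, and we conclude as in Section~\ref{sec:swap}.
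\end{proof}

The number of special arcs cannot be lowered. A transfer from a place to itself can be deleted, and any other net with a single special arc lies in \HN{IRcT} once the source of that arc is made lowest.

\section{Conclusion}

A hierarchy limits which places can be tested, but unconstrained transfers can bring another counter to the lowest place. This observation replaces the constructions for hierarchical transfer arcs in~\cite{ACDJS}, and it closes the two open entries of their table. We have not addressed their finer question about coverability with exactly one reset arc and one inhibitor arc. Its analogue with a transfer arc is undecidable by Theorem~\ref{thm:one}.

\appendix
\section{The Remaining Classes}
\label{app:rest}

Every class \UN{$\mathcal M$}{$\mathcal K$}, with $\mathcal M$ possibly empty, falls under one of the following cases.
\begin{itemize}
\item If $\mathsf I\in\mathcal M$, the class contains the nets $N_C$. All four problems are undecidable by~\eqref{eq:sim} and Lemma~\ref{lem:dead}.
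\item If $\mathsf I\in\mathcal K\setminus\mathcal M$ and $\mathsf T\in\mathcal K\cup\mathcal M$, the class contains \HN{IT} or \UN{T}{I}. Theorem~\ref{thm:main}(d) applies.
\item If $\mathsf I\in\mathcal K\setminus\mathcal M$ and $\mathsf T\notin\mathcal K\cup\mathcal M$, then $\mathcal M$ is $\emptyset$ or $\{\mathsf R\}$. Theorem~\ref{thm:main}(a) or~(b) applies, respectively.
\item If $\mathsf I\notin\mathcal K\cup\mathcal M$, then \term{} and \cover{} are decidable~\cite{DFS98,FSc01}. \reach{} and \dlf{} are undecidable if $\mathcal M\ne\emptyset$ (Theorem~\ref{thm:reset}) or $\mathsf T\in\mathcal K$ (Corollary~\ref{cor:ht}). Otherwise the class lies in \HN{R}, and they are decidable by Theorem~\ref{thm:dec}.
\end{itemize}

\end{document}
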